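\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Vanishing for Hecke congruence subgroups]{A short proof of vanishing in codimensions one and two for Hecke congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$ a prime, Abdelnaim--Miller proved that the Hecke congruence subgroup $\Gamma_{0,n}(p)\leq\SL_n(\Z)$ has no rational cohomology in degree $\binom n2-1$ if $n\geq 4p+5$, and none in degree $\binom n2-2$ if $n\geq 7p+8$. We deduce both results from one explicit chain homotopy. The argument applies to every level $N$, and it lowers the two bounds to $\lfloor N/2\rfloor+5$ and $\lfloor N/2\rfloor+8$.
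\end{abstract}

\maketitle

\section{Introduction}

For integers $n\geq 2$ and $N\geq 1$, the \emph{Hecke congruence subgroup} of level $N$ is
\[
\Gamma_{0,n}(N)=\left\{g\in\SL_n(\Z)\mid g\cdot e_1\equiv\lambda e_1\bmod N\text{ for some }\lambda\in(\Z/N)^\times\right\}.
\]
By a theorem of Borel--Serre \cite{BS}, a finite index subgroup $\Gamma\leq\SL_n(\Z)$ has no rational cohomology above degree $\binom n2$. Accordingly, $\HH^{\binom n2-i}(\Gamma;\Q)$ is called its \emph{codimension-$i$} cohomology.

For $\SL_n(\Z)$ itself, Church--Farb--Putman \cite{CFP} conjectured that this group is zero once $n\geq i+2$. The cases $i=0,1,2$ are theorems of Lee--Szczarba \cite{LS}, Church--Putman \cite{CP}, and Br\"uck--Miller--Patzt--Sroka--Wilson \cite{BMPSW} respectively. Deng \cite{Deng} recently announced a proof for all $i$ using automorphic forms. That work treats only level one.

At prime level $p$, Abdelnaim \cite[Theorem A]{Abd} showed that the codimension-$0$ cohomology of $\Gamma_{0,n}(p)$ is zero if $p\leq 6n-14$. Abdelnaim--Miller \cite{AM} then obtained vanishing in codimension $1$ for $n\geq 4p+5$ and in codimension $2$ for $n\geq 7p+8$. We give a short proof of their two theorems, in the following stronger form.

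\begin{atheorem}\label{thmA}
For all $N\geq 1$ and $n\geq\lfloor N/2\rfloor+5$, we have $\HH^{\binom n2-1}(\Gamma_{0,n}(N);\Q)=0$.
\end{atheorem}

\begin{atheorem}\label{thmB}
For all $N\geq 1$ and $n\geq\lfloor N/2\rfloor+8$, we have $\HH^{\binom n2-2}(\Gamma_{0,n}(N);\Q)=0$.
\end{atheorem}

\subsection*{Proof strategy}
Borel--Serre duality turns both theorems into statements about low-degree homology with coefficients in the Steinberg module. Abdelnaim--Miller study this homology through the spectral sequence of a bar complex of Steinberg modules \cite{MNP}, which is exact in low degrees by a theorem of Miller--Patzt--Putman \cite{MPP}. They treat one codimension at a time, using inductions on $n$ and the vanishing theorems for $\SL_n(\Z)$.

The theorem of \cite{MPP} builds on the partial resolution of the Steinberg module in \cite{BMPSW}, and we work with that resolution directly. It and Borel--Serre duality are the only results we quote. A generator $\sigma$ of the resolution is a basis of $\Z^n$ together with at most two extra vectors. We define $h\sigma$ by summing over the ways to adjoin a difference $x-y$, where $x$ and $y$ are suitable basis vectors with the same first coordinate modulo $N$. On coinvariants, for $n$ large, the map $\partial h+h\partial$ is triangular with positive diagonal entries. It is thus both invertible and null-homotopic, so the homology vanishes. The argument takes place at a single value of $n$, handles both codimensions together, and needs no spectral sequence.

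Several ingredients come from earlier work. The passage to the subgroup $G$ of Section~\ref{sec:homotopy} follows \cite{AM}. Killing generators by signed permutations is the method of \cite{CP,BMPSW}. Combining it with the pigeonhole principle, and using a three-term relation to turn two equal residues into a zero residue, is how \cite[Section 3]{AM} treats codimension $0$. Our homotopy extends that step to higher degrees. The use of coloops, and of an operation that adjoins a vector to prove acyclicity, is in the spirit of the inflation complex of Brandt--Bruce--Chan--Melo--Moreland--Wolfe \cite[Section 5]{BBCMMW}.

\section{Construction of a chain complex}\label{sec:complex}

In this section, we enlarge the partial resolution of \cite{BMPSW} to a chain complex on which the homotopy can be defined. Write $\St_n$ for the \emph{Steinberg module}, the reduced rational homology in degree $n-2$ of the poset of proper nonzero subspaces of $\Q^n$.

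\begin{theorem}[{\cite{BS}}]\label{duality}
If $\Gamma\leq\SL_n(\Z)$ has finite index, then $\HH^{\binom n2-i}(\Gamma;\Q)\cong\HH_i(\Gamma;\St_n)$ for all $i$.
\end{theorem}

A \emph{line} is a pair $\pm v$ of primitive vectors in $\Z^n$. When listing lines, we write one vector for each.

\begin{definition}
A \emph{block} is a set of lines of one of the forms
\[
\text{(1) }\{x\},\qquad
\text{(2) }\{x,y,x+y\},\qquad
\text{(3) }\{x,y,z,x+y+z\},\qquad
\text{(4) }\{x,y,z,x+y,x+z\},
\]
where the letters denote linearly independent vectors. Blocks of types (1) and (2) are called \emph{singletons} and \emph{triangles}. A \emph{configuration} is a union of blocks whose $\Z$-spans form a direct sum decomposition of $\Z^n$. It has \emph{degree} $i$ if it consists of $n+i$ lines. A vector $x$ is a \emph{coloop} of the configuration if the line $\pm x$ forms a singleton block.
\end{definition}

A configuration determines its blocks, since two distinct lines share a block exactly when they lie in a common minimal linearly dependent subset. Every block other than a singleton has rank at most $3$ and contributes at least $1$ to the degree. Hence
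\begin{equation}\label{count}
\text{a configuration of degree $i$ has at least $n-3i$ singletons.}
\end{equation}

Deleting a coloop leaves a set that does not span $\Q^n$. Deleting any other line leaves a configuration. Indeed, a block of type (2) or (3) becomes a basis of its span. In a block of type (4), deleting $x$ leaves the block $\{x+y,-y,z,x+z\}$ of type (3), and deleting any other line leaves a triangle and a singleton.

\begin{definition}
Let $P_i$ be the $\Q$-vector space generated by \emph{symbols} $\sigma=[v_1,\dots,v_{n+i}]$, where the lines $\pm v_j$ form a configuration of degree $i$. Symbols are alternating in their entries and are unchanged when an entry is negated. Let $J(\sigma)$ be the set of $j$ for which $v_j$ is not a coloop, let $\sigma_j$ be $\sigma$ with $v_j$ deleted, and put
\[
\partial\sigma=\sum_{j\in J(\sigma)}(-1)^{j-1}\sigma_j.
\]
\end{definition}

This is the simplicial boundary with the terms that do not span $\Q^n$ discarded. Thus $\partial^2=0$, and $P_*$ is a chain complex of $\GL_n(\Z)$-modules. In this notation, the partial resolution reads as follows after tensoring with $\Q$.

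\begin{theorem}[{\cite[Theorem A]{BMPSW}}]\label{resolution}
Let $M_2\subseteq P_2$ be spanned by the symbols whose blocks other than singletons are either two triangles or one block of type \textup{(4)}. There is an exact sequence of $\SL_n(\Z)$-modules
\[
M_2\xrightarrow{\ \partial\ }P_1\xrightarrow{\ \partial\ }P_0\longrightarrow\St_n\longrightarrow 0.
\]
\end{theorem}

Theorem~\ref{thmA} needs only the exactness of $P_1\to P_0\to\St_n\to0$, which goes back to Ash--Rudolph \cite{AR} and Bykovski\u{\i} \cite{Byk}.

\begin{corollary}\label{quotient}
Let $\Gamma\leq\SL_n(\Z)$ and $i\in\{1,2\}$. Then $\HH_i(\Gamma;\St_n)$ is a quotient of $\HH_i((P_*)_\Gamma)$.
\end{corollary}

\begin{proof}
The stabilizer of a configuration permutes a finite spanning set of $\Z^n$, so it is finite. Each $P_k$ is therefore a direct sum of modules induced from finite subgroups of $\Gamma$, and so is projective over $\Q[\Gamma]$. By Theorem~\ref{resolution} and $\partial^2=0$, the sequence $P_i\to\dots\to P_0\to\St_n\to0$ is exact. Choose a free $\Q[\Gamma]$-module $F$ mapping onto $\ker(P_i\to P_{i-1})$. Then
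\[
P_{i+1}\oplus F\longrightarrow P_i\longrightarrow\dots\longrightarrow P_0
\]
begins a projective resolution of $\St_n$. In degree $i$, its coinvariants have the same cycles as $(P_*)_\Gamma$, and their boundaries include those of $(P_*)_\Gamma$.
\end{proof}

\section{A chain homotopy on the coinvariants}\label{sec:homotopy}

In this section, we construct the homotopy and use it to prove a vanishing result for the coinvariants of $P_*$. Let $\phi\colon\Z^n\to\Z/N$ be the first coordinate modulo $N$, and set
\[
G=\{g\in\SL_n(\Z)\mid\phi\circ g=\phi\},\qquad C_*=(P_*)_G.
\]
The $\GL_n(\Z)$-orbit of a configuration is determined by its number of blocks of each type. Since $G$ has finite index in $\GL_n(\Z)$, each $C_i$ is finite-dimensional.

\begin{definition}
Distinct vectors $x,y$ are \emph{twins} if $\phi(x)=\phi(y)$ and $2\phi(x)\neq0$. Note that this forces $x\neq-y$. A triangle is \emph{special} if it can be written as $\{x,y,x-y\}$ with $x,y$ twins. The \emph{weight} of a symbol is the number of its blocks that are special triangles. For a symbol $\sigma$, let
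\[
U(\sigma)=\{\pm(x-y)\mid x,y\text{ are twins and are both coloops of }\sigma\},
\qquad
h\sigma=\sum_{u\in U(\sigma)}[u,\sigma].
\]
Here $U(\sigma)$ is a set of lines, and $[u,\sigma]$ is $\sigma$ with $u$ inserted as a new first entry.
\end{definition}

Inserting $u$ merges two singletons into a special triangle, so $[u,\sigma]$ is a symbol. The map $h\colon P_i\to P_{i+1}$ is $G$-equivariant because $G$ preserves $\phi$. We obtain a chain map
\[
\Delta=\partial h+h\partial\colon C_*\longrightarrow C_*.
\]
For the rest of this section, fix $i\geq0$ and assume that
\begin{equation}\label{range}
n\geq\lfloor N/2\rfloor+3i+2.
\end{equation}

\begin{lemma}\label{zero}
A symbol $\sigma$ of degree $i$ is zero in $C_i$ if either
\begin{enumerate}
\item[(a)] it has a coloop $z$ with $2\phi(z)=0$, or
\item[(b)] $U(\sigma)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\lfloor N/2\rfloor+1$ residues modulo $N$ up to sign. By \eqref{count} and \eqref{range}, $\sigma$ has more singletons than this. So it has coloops $x\neq\pm y$ with $\phi(x)=\phi(y)$.

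Assume (a). Let $s\in\GL_n(\Z)$ exchange $x$ and $y$, and let $r\in\GL_n(\Z)$ negate $z$, each acting as the identity on the spans of all other blocks. Both preserve $\phi$ and have determinant $-1$, so $sr\in G$. As $r\sigma=\sigma$ and $s\sigma=-\sigma$, we get $\sigma=-\sigma$ in $C_i$.

Assume (b). Then $x$ and $y$ are not twins, so (a) holds with $z=x$.
\end{proof}

\begin{lemma}\label{triangular}
Let $\sigma$ be a symbol of degree $i$. There is an integer $c\geq|U(\sigma)|$ such that, in $C_i$,
\[
\Delta\sigma=c\,\sigma+(\text{a sum of symbols of larger weight than }\sigma).
\]
\end{lemma}

\begin{proof}
Write $\sigma=[v_1,\dots,v_{n+i}]$. For $j\in J(\sigma)$, every coloop of $\sigma$ is a coloop of $\sigma_j$, so $U(\sigma)\subseteq U(\sigma_j)$. For $u\in U(\sigma_j)$, put
\[
\sigma_{j,u}=(-1)^{j-1}[u,\sigma_j]=[v_1,\dots,v_{j-1},u,v_{j+1},\dots,v_{n+i}].
\]
By definition, $h\partial\sigma$ is the sum of all these symbols.

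Now let $u=\pm(x-y)\in U(\sigma)$, with $x,y$ twin coloops of $\sigma$. The terms of $\partial[u,\sigma]$ come from deleting $u$, $x$, $y$, or some $v_j$ with $j\in J(\sigma)$. Deleting $x$ or $y$ makes $u$ a coloop. Since $\phi(x-y)=0$, these two terms vanish in $C_i$ by Lemma~\ref{zero}(a). Hence $\partial[u,\sigma]=\sigma-\sum_{j\in J(\sigma)}\sigma_{j,u}$ in $C_i$. Summing over $u$ and adding $h\partial\sigma$ gives
\[
\Delta\sigma=|U(\sigma)|\,\sigma+\sum_{j\in J(\sigma)}\ \sum_{u\in U(\sigma_j)\setminus U(\sigma)}\sigma_{j,u}.
\]
It remains to see that each $\sigma_{j,u}$ in this sum has larger weight than $\sigma$, or is zero in $C_i$, or equals $\sigma$ in $C_i$.

\smallskip\noindent\textbf{Case 1.} The block of $\sigma$ containing $v_j$ is not a special triangle.

Every special triangle block of $\sigma$ is still a block of $\sigma_{j,u}$, and $u$ lies in a further one. So $\sigma_{j,u}$ has larger weight.

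\smallskip\noindent\textbf{Case 2.} The block containing $v_j$ is $\{x,y,x-y\}$ with $x,y$ twins, and $v_j\in\{\pm x,\pm y\}$.

Then $x-y$ is a coloop of $\sigma_j$. Since $\phi(x-y)=0$, neither it nor its negative has a twin, so it remains a coloop of $\sigma_{j,u}$. By Lemma~\ref{zero}(a), $\sigma_{j,u}=0$ in $C_i$.

\smallskip\noindent\textbf{Case 3.} The block containing $v_j$ is $\{x,y,x-y\}$ with $x,y$ twins, and $v_j=\pm(x-y)$.

The coloops of $\sigma_j$ are $\pm x$, $\pm y$, and those of $\sigma$. Since $u\notin U(\sigma)$, one of the twins defining $u$ is $\pm x$ or $\pm y$. Negating both of these twins and interchanging the names $x,y$ if necessary, we can write $u=\pm(x-z)$, where $z$ is a coloop of $\sigma_j$ and a twin of $x$. We have $z\neq-y$ because $2\phi(x)\neq0$. If $z=y$, then $\sigma_{j,u}=\sigma$. Otherwise $x,y,z$ lie in three different singletons of $\sigma_j$. Define $g$ by
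\[
x\mapsto z,\qquad z\mapsto y,\qquad y\mapsto x,
\]
and by the identity on the spans of the other blocks of $\sigma_j$. It preserves $\phi$ and has determinant $1$, so $g\in G$. It carries the line $\pm(x-y)$ to $u$ and permutes the remaining lines of $\sigma$ by a $3$-cycle, which is even. Thus $g\sigma=\sigma_{j,u}$, and $\sigma_{j,u}=\sigma$ in $C_i$.
\end{proof}

\begin{proposition}\label{acyclic}
If $n\geq\lfloor N/2\rfloor+3i+2$, then $\HH_i(C_*)=0$.
\end{proposition}

\begin{proof}
If a symbol is nonzero in $C_i$, then its integer $c$ in Lemma~\ref{triangular} is positive by Lemma~\ref{zero}(b). Weights in degree $i$ are at most $i$, so downward induction on weight shows that every symbol lies in $\Delta(C_i)$. As $C_i$ is finite-dimensional, $\Delta$ is an automorphism of $C_i$. Being a chain map, it restricts to an injective, hence surjective, endomorphism of the space of $i$-cycles. Every $i$-cycle therefore equals $\Delta\alpha=\partial h\alpha$ for some $i$-cycle $\alpha$.
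\end{proof}

\section{Vanishing of the codimension-1 and codimension-2 cohomology of \texorpdfstring{$\Gamma_{0,n}(N)$}{Hecke congruence subgroups}}

It remains to pass from the complex $C_*$ to the Hecke congruence subgroup.

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Take $i=1$ for Theorem~\ref{thmA} and $i=2$ for Theorem~\ref{thmB}. In each case the hypothesis on $n$ is \eqref{range}, so $\HH_i(C_*)=0$ by Proposition~\ref{acyclic}. Theorem~\ref{duality} and Corollary~\ref{quotient} then give
\[
\HH^{\binom n2-i}(G;\Q)\cong\HH_i(G;\St_n)=0.
\]
The group $G$ consists of the matrices in $\SL_n(\Z)$ whose first row is $(1,0,\dots,0)$ modulo $N$. Hence $g\mapsto(g^{-1})^t$ identifies $G$ with a finite index subgroup of $\Gamma_{0,n}(N)$. By the transfer, restriction to a finite index subgroup is injective on rational cohomology. Therefore
\[
\HH^{\binom n2-i}(\Gamma_{0,n}(N);\Q)=0.\qedhere
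\]
\end{proof}

\end{document}
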